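\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\floatstyle{boxed}
\newfloat{Problem}{H}{prb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\title{A Counting Proof of the Dynamic Lower Bound\\ for Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a two-page proof of Ko's lower bound $t_q=\Omega\big((\log n/\log(t_uw))^2\big)$ for insert-only multiphase Disjointness. As in the original theorem, the data structure is randomized with zero error, $t_u$ is its worst-case update time, $t_q$ is its expected query time, and cells have $w=\Theta(\log n)$ bits.

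Earlier proofs simulate the data structure by a 2.5-round communication protocol, analyze the protocol with information theory, and finish with a corruption or covering bound. Ours uses the pigeonhole principle and counting. Its main step is a list-decoding statement: the insertion sequences for which one fixed memory reproduces many short ``disjoint'' executions all lie in one small subset of the universe. This statement follows from a single union bound over the query sets.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \Patrascu's multiphase problem~\cite{Pat10}, a data structure is given $n$ subsets of $[n]$ in advance. It then receives a set $X$ one element at a time, and must finally decide whether a named one of the $n$ sets avoids $X$. Ko~\cite{Ko26b} recently showed that the update time $t_u$ and the query time $t_q$ of such a data structure obey
\[
\max(t_u,t_q)=\Omega\!\left(\left(\frac{\log n}{\log\log n}\right)^2\right)
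\]
in the cell-probe model. He deduced the same bound for incremental directed reachability and for a long list of other problems.

With so many consequences resting on one theorem, it is useful to have a proof that fits in a lecture. This paper gives one. It involves no communication game, no entropy, no concentration inequality and no rectangle bound, and it invokes no outside result.

\subsection{Previous work}\label{sec:previous}

\subsubsection{Epochs and cell sampling}

Two standard techniques in the cell-probe model~\cite{Yao81} appear in our proof. The Chronogram method of Fredman and Saks~\cite{FS89} groups the updates into epochs of geometrically varying length and counts the probes into each epoch separately. Cell sampling~\cite{Sie04,PTW10} finds a small set of cells that suffices for many queries. Larsen~\cite{Lar12} combined them to obtain a quadratic-logarithmic bound for queries with $\Theta(\log n)$-bit answers. For one-bit answers, the obstacle is that the sample does not reveal which queries it suffices for. Larsen, Weinstein and Yu~\cite{LWY20} got around this at some loss and proved a $\widetilde\Omega(\log^{3/2}n)$ bound, which Larsen and Yu~\cite{LY25} extended to reachability.

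\subsubsection{Proofs through the 2.5-round game}

Ko~\cite{Ko26a} removed the loss for multiphase Inner Product. Building on~\cite{CEEP16,KW20}, he introduced a 2.5-round game in which a query simulated from the sample is checked against the true memory. We know of three proofs of the trade-off for Disjointness. All are due to Ko and go through this game.
\begin{itemize}[leftmargin=*]
\item The original proof~\cite{Ko26b} conditions on a verified ``disjoint'' answer. Three information estimates, a smoothing lemma and Pinsker's inequality then yield a large, nearly monochromatic rectangle. An extension of the corruption bound of Babai, Frankl and Simon~\cite{BFS86} excludes it.
\item The proof in~\cite{Ko26c} follows the same steps with a corruption bound for Shannon entropy. It also handles amortized updates and small constant error.
\item The proof in~\cite{Ko26d} refines the information estimates and ends with a covering argument. It applies to query sets so sparse that the bound is tight.
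\end{itemize}
A different simulation, based on signed cancellation, gives a bound of the same order for range parity~\cite{Ko26e}.

\paragraph{What we borrow.}
Several ideas of these works remain in our proof. Comparing a simulated execution with the true memory comes from~\cite{Ko26a}, and keeping only the ``disjoint'' executions comes from~\cite{Ko26b}. Both papers, like~\cite{CEEP16,KW20}, use that a record of all the writes is cheap when $n$ random query sets share it. A hard distribution that is uniform across the epochs appears in~\cite{Ko26c}. The arguments nearest in spirit to our counting are the combinatorial bound for 1.5-round protocols of Chattopadhyay, Edmonds, Ellen and Pitassi~\cite{CEEP16}, and the covering argument of~\cite{Ko26d}. The latter also takes a union bound over short messages that serve many queries, and it does so on top of the information estimates. Our contribution is the list bound (Lemma~\ref{lem:list}) and its direct proof, which together replace the whole communication lower bound.

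\subsection{Our results}\label{sec:results}

We reprove the main theorem of~\cite{Ko26b}, for the same problem and under the same hypotheses.

\begin{Problem}
\begin{itemize}[leftmargin=*]
\item \emph{Phase I.} The memory is initialized, at no cost, from sets $S_1,\dots,S_n\subseteq[n]$.
\item \emph{Phase II.} Starting from $X=\emptyset$, each update adds one element of $[n]$ to $X$ and makes at most $t_u$ probes.
\item \emph{Phase III.} Given $q\in[n]$, a read-only query decides whether $S_q\cap X=\emptyset$, with at most $t_q$ probes in expectation.
\end{itemize}
\caption{Insert-only multiphase Disjointness with $n$ query sets}\label{prob:multiphase}
\end{Problem}

\begin{theorem}[Ko~\cite{Ko26b}, informal]\label{thm:informal}
Solving Problem~\ref{prob:multiphase} with zero error and word size $w=\Theta(\log n)$ requires
\[
t_q=\Omega\!\left(\left(\frac{\log n}{\log(t_uw)}\right)^2\right).
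\]
\end{theorem}

\noindent The precise version is Theorem~\ref{thm:main}. The applications in~\cite{Ko26b} use only its statement, so they too now rest on an elementary proof. We do not reprove the later extensions to two-sided error, amortized updates and sparse query sets~\cite{Ko26c,Ko26d}.

\subsection{Proof overview}\label{sec:overview}

All sizes are measured in powers of $z\approx n^{1/15}$. The query sets are random with density about $1/z^2$, and we insert at most $z$ random elements, so almost every answer is ``disjoint''. We call the sequence of insertions the \emph{history}. It has length $\beta^\ell$, where $\beta\approx t_uw\log n$ and $\ell\approx\log_\beta z$. The aim is to show that most queries make at least $\ell^2$ probes.

\subsubsection{The outer layer: the Chronogram method}

For each $i\le\ell$, cut the last $\beta^i$ insertions into $\beta$ equal segments. If a query makes fewer than $\ell^2$ probes, then for some $i$ it sees the writes of at most $\ell$ of these segments. It therefore runs unchanged on a \emph{hybrid} memory that omits the writes of the other segments. A history has at most $\ell z$ hybrids. If many queries are fast, one hybrid reproduces at least $n/z^2$ of the ``disjoint'' executions, and we call it \emph{close} to the history. Given the earlier insertions, this hybrid is described by $\beta^i$ bits, whereas the last $\beta^i$ insertions take about $\beta^i\log n$ bits to describe.

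\subsubsection{The inner layer: a list bound}

It remains to see that a close memory says a lot about the history. We show that the histories close to any one memory $M$ use fewer than $z^6$ elements altogether.

Suppose they use $z^6$ elements, and pick one history for each. For every cell that these histories write, tabulate which of them agree with $M$ on that cell. The table has at most $n$ bits, or one bit per query. Now name the at most $z$ rows of the table that query $q$ visits when run on $M$, at a cost of about $z\log n$ bits. The histories that agree with $M$ in all these rows have the same execution. If its answer is ``disjoint'', their elements lie outside $S_q$. On average over $q$ this exposes $z^4$ elements outside $S_q$. For a random set of density $1/z^2$, that is worth about $z^2$ bits, far more than we paid.

The argument takes only one element from each history and makes up for it by using polynomially many histories. This is why no corruption bound is needed. The polynomial loss affects only the constant in $\ell$.

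\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:main} derives the theorem from one property of the query sets, and Section~\ref{sec:union} shows that random sets have this property.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $n$ is sufficiently large throughout.

\paragraph{Cell-probe conventions.}
The model is that of~\cite[Section~2.1]{Ko26b}. A \emph{memory} $M$ assigns a $w$-bit content $M(a)$ to each $w$-bit address $a$, and nothing else is carried from one operation to the next. The data structure has a random tape that is independent of the input. On every tape, all answers are correct and every insertion makes at most $t_u$ probes. On every input, the number of probes made by the query has expectation at most $t_q$ over the tape. As in~\cite{Ko26b}, $t_u$ is a positive integer and $t_q\ge1$.

Once the tape is fixed, query $q$ is a decision tree over the cells. We complete its unused branches arbitrarily, so that it can be run on any memory. If $M'$ agrees with $M$ on all cells probed by the run on $M$, then the runs on $M$ and $M'$ are identical.

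\section{Main proof}\label{sec:main}

\begin{theorem}[Main theorem; {\cite[Theorem~3.1]{Ko26b}}]\label{thm:main}
Let $w=\Theta(\log n)$. If a zero-error cell-probe data structure solves Problem~\ref{prob:multiphase} with worst-case update time $t_u$ and expected query time $t_q$, then
\[
t_q=\Omega\!\left(\left(\frac{\log n}{\log(t_uw)}\right)^2\right).
\]
Consequently, $\max(t_u,t_q)=\Omega\big((\log n/\log\log n)^2\big)$.
\end{theorem}

\subsection{The hard distribution}\label{sec:dist}

Put
\[
z:=\lfloor n^{1/15}\rfloor,\qquad \beta:=t_uw\lceil\log n\rceil,\qquad \ell:=\lfloor\log_\beta z\rfloor .
\]
Since $w=\Theta(\log n)$, we have $\ell+1=\Omega(\log n/\log(t_uw))$. If $\ell=0$, the trade-off follows from $t_q\ge1$. So we assume $\ell\ge1$, and it suffices to prove $t_q\ge\ell^2/2$. From $4^\ell\le\beta^\ell\le z\le n$ we get
\begin{equation}\label{eq:params}
t_u\le z,\qquad \ell^2\le z,\qquad 2\ell\,t_uw\le\beta .
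\end{equation}

The next lemma supplies the query sets. It is purely combinatorial, and we prove it in Section~\ref{sec:union}.

\begin{lemma}[Query sets]\label{lem:sets}
There are sets $S_1,\dots,S_n\subseteq[n]$, each of size at most $2n/z^2$, with the following property. Let $Y\subseteq[n]$ have $z^6$ elements, let $\cF$ be a family of at most $z^9$ subsets of $Y$, and let each of $Y_1,\dots,Y_n$ be an intersection of $z$ members of $\cF$, with repetitions allowed. If $Y_q\cap S_q=\emptyset$ for all $q$, then $\sum_q|Y_q|<nz^4$.
\end{lemma}

Fix these sets. A \emph{history} $x$ is a sequence of $\beta^\ell$ distinct elements of $[n]$. We also write $x$ for the set of its elements. The hard input inserts a uniformly random history $x$ and then asks an independent uniform query $q\in[n]$. Each inserted element is uniform in $[n]$, so
\begin{equation}\label{eq:disjoint}
\Pr_{x,q}[S_q\cap x\ne\emptyset]\;\le\;\beta^\ell\cdot\frac{2}{z^2}\;\le\;\frac2z .
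\end{equation}

\paragraph{Setup.}
Fix an arbitrary random tape until the last step of the proof. Let $M_x$ be the memory after Phase~I and the insertions of $x$. Let $T(x,q)$ be the number of probes that query $q$ makes on $M_x$.

\begin{definition}\label{def:close}
A memory $M$ \emph{certifies $q$ for $x$} if query $q$, run on $M$, answers ``disjoint'' within $z$ probes, and $M_x$ agrees with $M$ on every cell probed in this run. We call $M$ and $x$ \emph{close} if $M$ certifies at least $n/z^2$ queries for $x$.
\end{definition}

\noindent If $M$ certifies $q$ for $x$, then the run on $M_x$ also answers ``disjoint''. The data structure never errs, so $S_q\cap x=\emptyset$.

\subsection{Simulation by hybrid memories}\label{sec:hybrid}

For $i\in[\ell]$, cut the last $\beta^i$ insertions of $x$ into $\beta$ consecutive \emph{$i$-segments} of $\beta^{i-1}$ insertions each, numbered $1,\dots,\beta$ in order of time. For a tuple $b\in[\beta]^\ell$, define the \emph{hybrid} $H_{x,i,b}$ as follows. Start from the memory just before the last $\beta^i$ insertions. Then give the final content $M_x(a)$ to every cell $a$ whose last write lies in an $i$-segment listed in $b$. This changes at most $\ell\,t_u\beta^{i-1}$ cells. Each history has at most $\ell\beta^\ell\le\ell z$ hybrids.

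\begin{lemma}[Simulation]\label{lem:hybrid}
If $S_q\cap x=\emptyset$ and $T(x,q)<\ell^2$, then some hybrid of $x$ certifies $q$ for $x$.
\end{lemma}

\begin{proof}
Let \emph{epoch $i$} consist of the first $\beta-1$ of the $i$-segments. These are the insertions that are among the last $\beta^i$ but not among the last $\beta^{i-1}$, so the $\ell$ epochs are disjoint. Hence, for some $i$, the run of $q$ on $M_x$ probes at most $\ell-1$ cells whose last write lies in epoch $i$. Choose $b\in[\beta]^\ell$ listing the $i$-segments of these writes and also segment $\beta$.

Every probed cell was either last written in a listed segment, or not written at all during the last $\beta^i$ insertions. In both cases $H_{x,i,b}$ agrees with $M_x$ on it. So the runs on these two memories coincide, and they answer ``disjoint'' within $\ell^2\le z$ probes.
\end{proof}

\subsection{The list bound}\label{sec:list}

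\begin{lemma}[List bound]\label{lem:list}
For every memory $M$, the union of all histories close to $M$ has fewer than $z^6$ elements.
\end{lemma}

\begin{proof}
Suppose that the union contains a set $Y$ of $z^6$ elements. For each $y\in Y$, choose a history $x(y)$ that contains $y$ and is close to $M$. These histories need not be distinct. For each cell $a$, let
\[
A_a:=\{y\in Y: M_{x(y)}(a)=M(a)\},
\]
and let $\cF$ consist of $\emptyset$, $Y$ and all the sets $A_a$. Together, the chosen histories write at most $z^6\beta^\ell t_u\le z^8$ cells. Any other cell $a$ holds its Phase~I content in every $M_{x(y)}$, so $A_a$ is $\emptyset$ or $Y$. Thus $|\cF|\le z^8+2\le z^9$.

For each query $q$, let
\[
Y_q:=\{y\in Y: M\text{ certifies }q\text{ for }x(y)\}.
\]
If the run of $q$ on $M$ answers ``disjoint'' within $z$ probes, then $Y_q$ is the set of $y\in Y$ that lie in $A_a$ for every probed cell $a$. Otherwise $Y_q=\emptyset$. In both cases, padding with copies of $Y$ makes $Y_q$ an intersection of $z$ members of $\cF$.

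If $y\in Y_q$, then $S_q\cap x(y)=\emptyset$, and in particular $y\notin S_q$. So $Y_q\cap S_q=\emptyset$ for all $q$. But each $y\in Y$ belongs to $Y_q$ for at least $n/z^2$ queries $q$, which gives $\sum_q|Y_q|\ge nz^4$. This contradicts Lemma~\ref{lem:sets}.
\end{proof}

\begin{corollary}[Close hybrids are rare]\label{cor:rare}
A uniformly random history is close to one of its own hybrids with probability at most $4\ell z^6/n$.
\end{corollary}

\begin{proof}
Fix $i\in[\ell]$, put $s:=\beta^i$, and fix all insertions except the last $s$. This determines the memory $M'$ just before the last $s$ insertions. It leaves at least $(n-z)^s\ge(n/2)^s$ equally likely completions $x$.

For every completion $x$ and every $b$, the hybrid $H_{x,i,b}$ can be obtained from $M'$ by exactly $k:=\ell\,t_u\beta^{i-1}$ writes, some of which may change nothing. A write is specified by $2w$ bits. By~\eqref{eq:params}, at most $2^{2wk}\le2^s$ memories arise in this way. By Lemma~\ref{lem:list}, each of them is close to at most $(z^6)^s$ completions. So the probability that $x$ is close to $H_{x,i,b}$ for some $b$ is at most
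\[
\frac{2^s(z^6)^s}{(n/2)^s}=\left(\frac{4z^6}{n}\right)^{s}\le\frac{4z^6}{n}.
\]
Average over the fixed insertions and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $x$ is close to none of its hybrids. Then these hybrids together certify at most $\ell z\cdot n/z^2=\ell n/z$ queries for $x$. By Lemma~\ref{lem:hybrid}, every other query has $S_q\cap x\ne\emptyset$ or $T(x,q)\ge\ell^2$. With Corollary~\ref{cor:rare} and~\eqref{eq:disjoint}, this gives
\[
\Pr_{x,q}\big[T(x,q)<\ell^2\big]\;\le\;\frac{4\ell z^6}{n}+\frac{\ell}{z}+\frac2z\;\le\;\frac12,
\]
where we used $\ell\le\sqrt z$ and $z^{15}\le n$. So $\mathbb E_{x,q}[T(x,q)]\ge\ell^2/2$ on every tape. The sets $S_q$ and the distribution of $(x,q)$ do not depend on the tape. Averaging over the tape therefore gives $t_q\ge\ell^2/2$, which proves the trade-off.

The bound on $\max(t_u,t_q)$ is immediate when $t_u\ge\log^2n$. For smaller $t_u$ it follows from the trade-off, because then $\log(t_uw)=O(\log\log n)$.
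\end{proof}

\section{A union bound for random sets}\label{sec:union}

\begin{proof}[Proof of Lemma~\ref{lem:sets}]
Let $d:=\lceil n/z^2\rceil\le 2n/z^2$. Independently for each $q$, let $S_q$ be the set of values of $d$ independent uniform samples from $[n]$.

We first count the sequences $(Y_1,\dots,Y_n)$ that can be formed from some $Y$ and $\cF$ as in the lemma. There are at most $n^{z^6}$ choices of $Y$. There are at most $(2^{z^6})^{z^9}$ choices of $\cF$, written as a list of length $z^9$ with repetitions. Each $Y_q$ is then specified by $z$ positions in this list. Since $z^{15}\le n$, the number of sequences is at most
\[
n^{z^6}\cdot2^{z^{15}}\cdot(z^9)^{zn}\;\le\;n^n\cdot 2^n\cdot n^{zn}\;\le\;n^{3zn}.
\]
For a fixed sequence with $\sum_q|Y_q|\ge nz^4$,
\[
\Pr\big[S_q\cap Y_q=\emptyset\text{ for all }q\big]
=\prod_{q}\left(1-\frac{|Y_q|}{n}\right)^{d}
\le\exp\Big(-\frac dn\sum_q|Y_q|\Big)\le e^{-nz^2}.
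\]
So the property fails with probability at most $\exp(3zn\ln n-nz^2)$. This is less than $1$, since $z>3\ln n$ for large $n$.
\end{proof}

\section*{AI methodology}
The proof and the text were produced by Claude (Anthropic). The theorem is Ko's, and Section~\ref{sec:previous} lists the ideas taken from earlier work. The proof has not been checked in a proof assistant.

\begin{thebibliography}{CEEP16}

\bibitem[BFS86]{BFS86}
L.~Babai, P.~Frankl and J.~Simon.
Complexity classes in communication complexity theory.
In \emph{FOCS 1986}, pages 337--347.

\bibitem[CEEP16]{CEEP16}
A.~Chattopadhyay, J.~Edmonds, F.~Ellen and T.~Pitassi.
Upper and lower bounds on the power of advice.
\emph{SIAM Journal on Computing}, 45(4):1412--1432, 2016.

\bibitem[FS89]{FS89}
M.~L.~Fredman and M.~E.~Saks.
The cell probe complexity of dynamic data structures.
In \emph{STOC 1989}, pages 345--354.

\bibitem[Ko26a]{Ko26a}
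Y.~K.~Ko.
An $\Omega((\log n/\log\log n)^2)$ cell-probe lower bound for dynamic Boolean data structures.
In \emph{FOCS 2026}. arXiv:2603.25914.

\bibitem[Ko26b]{Ko26b}
Y.~K.~Ko.
Unconditional Boolean dynamic lower bounds from Disjointness.
arXiv:2610.10904, October 2026.

\bibitem[Ko26c]{Ko26c}
Y.~K.~Ko.
Amortized cell-probe lower bounds for dynamic Boolean problems.
arXiv:2611.11508, November 2026.

\bibitem[Ko26d]{Ko26d}
Y.~K.~Ko.
A tight superlogarithmic cell-probe bound for a dynamic Boolean problem.
arXiv:2612.38361, December 2026.

\bibitem[Ko26e]{Ko26e}
Y.~K.~Ko.
A tight cell-probe lower bound for dynamic 2D range parity.
arXiv:2612.39761, December 2026.

\bibitem[KW20]{KW20}
Y.~K.~Ko and O.~Weinstein.
An adaptive step toward the multiphase conjecture.
In \emph{FOCS 2020}, pages 752--761.

\bibitem[Lar12]{Lar12}
K.~G.~Larsen.
The cell probe complexity of dynamic range counting.
In \emph{STOC 2012}, pages 85--94.

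\bibitem[LWY20]{LWY20}
K.~G.~Larsen, O.~Weinstein and H.~Yu.
Crossing the logarithmic barrier for dynamic Boolean data structure lower bounds.
\emph{SIAM Journal on Computing}, 49(5):STOC18-323--STOC18-367, 2020.

\bibitem[LY25]{LY25}
K.~G.~Larsen and H.~Yu.
Super-logarithmic lower bounds for dynamic graph problems.
\emph{SIAM Journal on Computing}, pages FOCS23-42--FOCS23-69, 2025.

\bibitem[P\u{a}t10]{Pat10}
M.~\Patrascu.
Towards polynomial lower bounds for dynamic problems.
In \emph{STOC 2010}, pages 603--610.

\bibitem[PTW10]{PTW10}
R.~Panigrahy, K.~Talwar and U.~Wieder.
Lower bounds on near neighbor search via metric expansion.
In \emph{FOCS 2010}, pages 805--814.

\bibitem[Sie04]{Sie04}
A.~Siegel.
On universal classes of extremely random constant-time hash functions.
\emph{SIAM Journal on Computing}, 33(3):505--543, 2004.

\bibitem[Yao81]{Yao81}
A.~C.-C.~Yao.
Should tables be sorted?
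\emph{Journal of the ACM}, 28(3):615--628, 1981.

\end{thebibliography}

\end{document}
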